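# A short proof of Sobolev regularity for planar Beltrami equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prats proved that if the coefficients of a planar Beltrami equation lie in a critical or subcritical space $W^{s,p}$, $0<s<2$, then the principal solution satisfies $\bar\partial f\in W^{s,q}$ for an explicit range of $q$. We give a short proof that treats all $0<s<2$ at once. It inverts only constant $2\times2$ matrices, and it needs no Kato–Ponce estimate and no approximation of the coefficients. The same proof weakens the hypothesis on $p$ to the one that Prats conjectured.

## 1. Introduction

Let $\mu,\nu\in L^\infty(\mathbb C)$ be compactly supported, with $\||\mu|+|\nu|\|_\infty=\kappa<1$. Let $f$ be the principal solution of
$$\bar\partial f=\mu\,\partial f+\nu\,\overline{\partial f},$$
that is, the homeomorphic $W^{1,2}_{\rm loc}$ solution with $f(z)=z+O(1/z)$ at infinity. These assumptions hold throughout. Put $p_\kappa=1+1/\kappa$, with conjugate exponent $p_\kappa'=1+\kappa$. We write $W^{s,p}=F^s_{p,2}$, which is the Bessel potential space when $1<p<\infty$.

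**Theorem 1** (Prats [P]). *Let $0<s<2$, $1<p<\infty$ and $\mu,\nu\in W^{s,p}$.*

*(a) If $s=\frac2p$, then $\bar\partial f\in W^{s,q}$ whenever $\frac1q>\frac1p$.*

*(b) If $s<\frac2p$ and $\frac1p<\frac1{p_\kappa'}-\frac1{p_\kappa}$, then $\bar\partial f\in W^{s,q}$ whenever $\frac1q>\frac1p+\frac1{p_\kappa}$.*

### Previous work

The case $s=1$, $\nu=0$ is due to Clop, Faraco, Mateu, Orobitg and Zhong [CFMOZ]. Clop, Faraco and Ruiz [CFR] obtained a fractional result with a loss of smoothness. Baisón, Clop and Orobitg [BCO1] treated part of the critical range, and Cruz, Mateu and Orobitg [CMO] treated the supercritical range. Di Plinio, Green and Wick [DGW] gave quantitative estimates for $s=1$, $p\ge2$, $\nu=0$.

Prats conjectured that $\frac1p<\frac1{p_\kappa'}$ suffices in (b), also in the Triebel–Lizorkin scale. This is known for $W^{1,p}$ coefficients [CFMOZ, BCO2]. I know of no proof for fractional $s$, and of no proof of the whole of Theorem 1 other than the original one.

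### What is new

We prove the following statement directly.

**Theorem 2.** *Let $0<s<2$, $1<p<\infty$ and $\mu,\nu\in W^{s,p}$. Suppose that $\bar\partial f\in L^\ell$, where $2\le\ell<\infty$ and $\frac1p+\frac1\ell<1$. Then $\bar\partial f\in W^{s,q}$ whenever $\frac1q>\frac1p+\frac1\ell$.*

The admissible values of $\ell$ come from two classical theorems. Both concern integrability only, and both also underlie the proof in [P].

* **Astala** [A, Corollary 1.2]. A homeomorphism $f\in W^{1,2}_{\rm loc}$ with $|\bar\partial f|\le\kappa|\partial f|$ belongs to $W^{1,\ell}_{\rm loc}$ for all $\ell<p_\kappa$.
* **Iwaniec** [I], extended to $\nu\ne0$ by Koski [K]. If $\mu,\nu\in VMO$, then $f\in W^{1,\ell}_{\rm loc}$ for all $\ell<\infty$. See also [CC, Theorem 8], and [BCO2, Theorem 1] for this formulation. Here $VMO$ is the closure of $C_c^\infty$ in $BMO$.

**Corollary 3.** *Theorem 1 holds. Moreover, in (b) it suffices to assume $\frac1p<\frac1{p_\kappa'}$.*

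*Proof.* By Theorem 2, we only need a finite $\ell\geq2$ with $\bar\partial f\in L^\ell$ and $\frac1p+\frac1\ell<\min(1,\frac1q)$. Note that $\bar\partial f$ has compact support. In (a), the Sobolev embedding $W^{s,2/s}\subset VMO$ and Iwaniec's theorem let us take $\ell$ as large as we like. In (b), we have $\frac1p+\frac1{p_\kappa}<\min(1,\frac1q)$, and Astala's theorem lets us take $\ell$ as close to $p_\kappa$ as we like. ∎

The proof of Theorem 2 rests on one identity, (6) below, obtained by freezing the coefficients at a point. We use it twice. A crude estimate shows that $\partial f$ has slightly more than $s/2$ derivatives in a suitable Lebesgue space. The same identity then splits into a main term and a product of two first differences. Each difference contributes more than $s/2$ derivatives, so Hölder's inequality controls the product.

This removes the following ingredients of the proof in [P]:

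* the invertibility of the variable-coefficient Beltrami operator on $L^q$, in particular the Astala–Iwaniec–Saksman theorem [AIS];
* the Kato–Ponce commutator estimate;
* the mollification of the coefficients, the weak compactness argument and the identification of the limit;
* the separate treatment of $s<1$, of $s=1$ (quoted there from earlier work), and of $1<s<2$;
* the characterization of Triebel–Lizorkin spaces by differences, and their interpolation with $L^\infty$.

Apart from elementary inequalities, the proof of Theorem 2 uses only the $L^r$ boundedness of the Beurling transform and the Fefferman–Stein maximal inequality. Section 5, which is not needed for Theorem 1, gives the Triebel–Lizorkin version.

**Sources of the ideas.** Freezing coefficients goes back to Korn and Schauder. Evaluating the frozen formula at the freezing point is the device of Chiarenza, Frasca and Longo [CFL]. Splitting off a product of differences is the algebra behind the fractional Leibniz rule [KPV], although we use no estimate from that theory. Finite differences are applied to related regularity questions in [BCGOP, FP].

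## 2. Notation and standard facts

Write $\Delta_yu(x)=u(x-y)-u(x)$. Constants in $\lesssim$ may depend on $\mu,\nu$ and the exponents. They never depend on $j$, $x$, $y$ or the matrix $a$ below.

**Littlewood–Paley pieces.** Fix a real radial $\varphi\in C_c^\infty(\mathbb R^2)$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$. Let $P_0$ be the Fourier multiplier with symbol $\varphi$, and let $P_j$, $j\ge1$, have symbol $\psi(2^{-j}\xi)$. By definition,
$$\|u\|_{W^{s,p}}=\|Su\|_p,\qquad Su=\Big(\sum_{j\ge0}4^{js}|P_ju|^2\Big)^{1/2}.$$
We use this definition for all $0<p<\infty$, so the results above include $q\le1$.

Let $M$ be the Hardy–Littlewood maximal operator. The Fefferman–Stein inequality [FS] states that
$$\|(Mu_j)_j\|_{L^p(\ell^\tau)}\lesssim\|(u_j)_j\|_{L^p(\ell^\tau)}\qquad(1<p<\infty,\ 1<\tau\le\infty).\tag{1}$$
The radially decreasing kernels $w_j(y)=4^j(1+2^j|y|)^{-4}$ satisfy
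$$w_j*|u|\lesssim Mu,\qquad \int w_j(y)\,|y|^t\,dy=C_t\,2^{-jt}\quad(0\le t<2).\tag{2}$$

**Lemma 4** (standard). *Let $1\le r<\infty$, $0<\sigma<1$ and $u\in L^r$. If $\|P_ju\|_r\lesssim2^{-j\sigma}$ for $j\ge1$, then $\|\Delta_yu\|_r\lesssim|y|^\sigma$ for all $y$.*

*Proof.* We have $u=\sum_{j\geq0} P_ju$ in $L^r$, and $\|\nabla P_ju\|_r\lesssim2^j\|P_ju\|_r$ by Bernstein's inequality. Hence
$$\|\Delta_yu\|_r\lesssim\sum_{j\ge0}\min(1,2^j|y|)\,2^{-j\sigma}\lesssim|y|^\sigma.\qquad∎$$

**The equation in real form.** Identify $\mathbb C$ with $\mathbb R^2$, so that $1$ becomes $e=(1,0)$. Let $A(x)$ be the real $2\times2$ matrix of the map $\zeta\mapsto\mu(x)\zeta+\nu(x)\bar\zeta$. Its entries lie in $W^{s,p}$. After a change on a null set, its operator norm satisfies $|A(x)|\le\kappa$ everywhere.

Put $h=\bar\partial f$ and $g=\partial f$. Then $h\in L^2$ has compact support, and
$$h=Ag,\qquad g=e+\mathcal Bh.\tag{3}$$
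Here $\mathcal B$ is the Beurling transform. It has symbol $\bar\xi/\xi$ and is bounded on $L^r$ for $1<r<\infty$; see [AIM, Chapters 4 and 5].

Write $\bar\xi/\xi=\alpha(\xi)+i\beta(\xi)$. The symbols $\alpha,\beta$ are real and even, so their multipliers preserve real-valued functions. If we take Fourier transforms of $\mathbb R^2$-valued functions componentwise, it follows that
$$\widehat{\mathcal Bu}=b\,\hat u,\qquad b=\begin{pmatrix}\alpha&-\beta\\ \beta&\alpha\end{pmatrix}.$$
The matrix $b(\xi)$ is a rotation. It is smooth and homogeneous of degree $0$ in $\xi\ne0$.

## 3. Freezing the coefficients

**Lemma 5.** *For $j\ge1$ and almost every $x$,*
$$|P_jh(x)|\lesssim\int w_j(y)\,|\Delta_yA(x)|\,|g(x-y)|\,dy\tag{4}$$
*and*
$$|P_jh(x)|\lesssim M(P_jA)(x)\,|g(x)|+R_j(x),\tag{5}$$
*where*
$$R_j(x)=\int w_j(y)\,|\Delta_yA(x)|\,|\Delta_yg(x)|\,dy.$$

*Proof.* Let $a$ be a constant real matrix with $|a|\le\kappa$. Then $|ab(\xi)|\le\kappa<1$, so $I-ab(\xi)$ is invertible. Fix a real radial $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $\chi\psi=\psi$. Define matrix-valued kernels by
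$$\widehat{H^a_j}(\xi)=\psi(2^{-j}\xi)\,(I-ab(\xi))^{-1},\qquad \widehat{K^a_j}(\xi)=\chi(2^{-j}\xi)\,(I-ab(\xi))^{-1}.$$
After the substitution $\xi\to2^j\xi$, these symbols do not depend on $j$. They then have fixed compact support and are jointly smooth in $(a,\xi)$, so each of their derivatives is bounded uniformly for $|a|\le\kappa$. This gives the first of the following properties, and the other two are read off from the symbols:
$$|H_j^a|+|K_j^a|\lesssim w_j,\qquad\int H^a_j=0,\qquad H^a_j*A=K^a_j*P_jA.$$

By (3),
$$h-a\mathcal Bh=(A-a)g+ae.$$
Convolve both sides with $H^a_j$. The left side becomes $P_jh$, as one sees by taking Fourier transforms in $L^2$. On the right, the constant $ae$ disappears. Thus
$$P_jh=H_j^a*\big((A-a)g\big).$$
Both sides are continuous functions, so this holds at every point, for every $a$. At the point $x$ we may therefore choose $a=A(x)$, which gives
$$\boxed{\,P_jh(x)=\int H_j^{A(x)}(y)\,\Delta_yA(x)\,g(x-y)\,dy.\,}\tag{6}$$
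This proves (4).

Now substitute $g(x-y)=g(x)+\Delta_yg(x)$ in (6). With $a=A(x)$, the kernel properties give
$$P_jh(x)=(K_j^a*P_jA)(x)\,g(x)+\int H^a_j(y)\,\Delta_yA(x)\,\Delta_yg(x)\,dy.$$
By the kernel bounds and (2), this proves (5). ∎

## 4. Proof of Theorem 2

**Choice of exponents.** Let $D$ be a disc centred at $0$ that contains the support of $A$, and hence that of $h$. The kernels of the $P_j$ are dilates of Schwartz functions. So for $x\notin2D$ and every $N>4$,
$$|P_jh(x)|\lesssim_N4^j(2^j|x|)^{-N}\|h\|_1,\qquad\text{whence}\qquad Sh(x)\lesssim_N|x|^{-N}.$$
It therefore suffices to prove that $Sh\in L^q(2D)$.

This condition becomes weaker as $q$ decreases, so we may assume that $\frac1q$ is as close to $\frac1p+\frac1\ell$ as we like. Since $s<2$ and $\frac1p+\frac1\ell<1$, we may thus assume that
$$\frac1q=\frac2m+\frac1\ell<1\qquad\text{for some } m \text{ with}\qquad\max(1,s)\,p<m<2p.$$
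Define $\sigma=sp/m$ and $\frac1r=\frac1m+\frac1\ell$. Then
$$\frac s2<\sigma<1,\qquad\frac1q=\frac1m+\frac1r,\qquad1<r<\ell.$$

**Step 1: differences of $A$.** We have $\|P_jA\|_p\lesssim2^{-js}$ and $\|P_jA\|_\infty\lesssim1$. Hence
$$\|P_jA\|_m\le\|P_jA\|_p^{p/m}\|P_jA\|_\infty^{1-p/m}\lesssim2^{-j\sigma}.$$
Lemma 4 gives
$$\|\Delta_yA\|_m\lesssim|y|^\sigma.\tag{7}$$

**Step 2: differences of $g$.** The function $\Delta_yA$ vanishes outside $D\cup(D+y)$. By (3), the $L^\ell$ norm of $g(\cdot-y)$ on this set is at most $(2|D|)^{1/\ell}+\|\mathcal Bh\|_\ell$, which is finite and independent of $y$. Apply the inequalities of Minkowski and Hölder to (4), and use (7) and (2):
$$\|P_jh\|_r\lesssim\int w_j(y)\,\|\Delta_yA\|_m\,dy\lesssim2^{-j\sigma}\qquad(j\ge1).$$
Also $h\in L^r$, since $r<\ell$ and $h$ has compact support. Lemma 4 now gives
$$\|\Delta_yg\|_r=\|\mathcal B\Delta_yh\|_r\lesssim\|\Delta_yh\|_r\lesssim|y|^\sigma.\tag{8}$$

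**Step 3: conclusion.** By the inequalities of Minkowski and Hölder, together with (7), (8) and (2),
$$\|R_j\|_q\le\int w_j(y)\,\|\Delta_yA\|_m\,\|\Delta_yg\|_r\,dy\lesssim2^{-2j\sigma}.\tag{9}$$
By (5),
$$Sh\lesssim|P_0h|+G\,|g|+\sum_{j\ge1}2^{js}R_j,\qquad G=\Big(\sum_{j\ge1}4^{js}\big(M(P_jA)\big)^2\Big)^{1/2}.$$
The first term is bounded. The second lies in $L^q(2D)$, because $G\in L^p$ by (1), $g\in L^\ell(2D)$, and $\frac1q>\frac1p+\frac1\ell$. The third lies in $L^q$ by (9), because $2\sigma>s$. Hence $Sh\in L^q(2D)$. ∎

This completes the proof of Theorem 2, and with it the proofs of Corollary 3 and Theorem 1.

## 5. The Triebel–Lizorkin scale

For $0<\tau\le\infty$, put $S_\tau u=\|(2^{js}P_ju)_{j\ge0}\|_{\ell^\tau}$, so that $\|u\|_{F^s_{p,\tau}}=\|S_\tau u\|_p$. The next theorem contains the conjecture in [P, §2.3]. In the arXiv statement of that conjecture, the letter $q$ is used both for the fine index and in the condition on the new integrability exponent. We separate the two roles, in line with Theorem 1 and the discussion preceding the conjecture.

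**Theorem 6.** *Let $0<s<2$, $p_\kappa'<p<\infty$, $0<\tau\le\infty$ and $\mu,\nu\in F^s_{p,\tau}$. Then $\bar\partial f\in F^s_{q,\tau}$ whenever $\frac1q>\frac1p+\frac1{p_\kappa}$.*

*Proof.* Choose $\ell$ by Astala's theorem as in Corollary 3, and repeat Section 4 with $S_\tau$ in place of $S$. Nothing changes up to and including (9). It remains to sum the two terms of (5) in $\ell^\tau$.

For the remainder, take $0<\varepsilon<2\sigma-s$. Then
$$\|(2^{js}R_j)_{j\geq1}\|_{\ell^\tau}\lesssim\sup_{j\geq1}2^{j(s+\varepsilon)}R_j\le\sum_{j\geq1}2^{j(s+\varepsilon)}R_j,$$
and the right side lies in $L^q$ by (9).

For the main term, (1) applies as before if $\tau>1$. If $\tau\le1$, fix $0<t<\tau$. Since the Fourier transform of $P_jA$ is supported in $|\xi|\le2^{j+1}$, Peetre's inequality [T, §§1.3.1 and 1.4.1] gives
$$|P_jA(x-y)|\lesssim(1+2^j|y|)^{2/t}\,\big(M(|P_jA|^t)(x)\big)^{1/t}.$$
The symbol bounds in the proof of Lemma 5 give $|K^a_j(y)|\lesssim_N4^j(1+2^j|y|)^{-N}$ for every $N$. Hence
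$$|K^a_j*P_jA|\lesssim \big(M(|P_jA|^t)\big)^{1/t},$$
and (5) holds with this function in place of $M(P_jA)$. Apply (1) in $L^{p/t}(\ell^{\tau/t})$ to the functions $|2^{js}P_jA|^t$, and conclude by Hölder's inequality as in Step 3. ∎
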